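\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Suita and Saitoh inequalities in $\C^n$]
{The Suita and Saitoh inequalities for the transfinite diameter in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K\subset\C^n$ be a nonpluripolar compact set. We prove that the transfinite diameter of $K$, regarded as a function of the hyperplane at infinity, gives a subsolution of the K\"ahler--Einstein equation, with equality for the ball. For $n=1$ this is the inequality conjectured by Suita. We also bound the resulting K\"ahler form sharply from both sides by covariance matrices of equilibrium measures. The upper bound is a version of Saitoh's conjecture in several variables, and we determine when it is strict for smoothly bounded sets.
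\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a planar region bounded by finitely many analytic Jordan curves. Its logarithmic capacity $c_\beta$, Bergman kernel $B$ and conjugate Hardy $H^2$ kernel $\hat R$ satisfy
\begin{equation}\label{equ:classical}
c_\beta(w)^2\leq \pi B(w)\leq \hat R(w),
\end{equation}
and both inequalities are strict when $D$ is multiply connected. The left half was conjectured by Suita \cite{suita} and settled by B{\l}ocki \cite{blocki} and Guan--Zhou \cite{GZ}. The right half was conjectured by Saitoh \cite{saitoh} and settled by Guan \cite{guan}.

Suita showed that $\pi B=\partial^2\log c_\beta/\partial w\partial\bar w$, so his conjecture says that the metric $c_\beta|dw|$ has curvature at most $-4$. The duality of Hardy classes (see \cite{rudin,saitoh}) gives
\begin{equation}\label{equ:dual}
\hat R(w)=\inf_{f\in\mathcal O(\overline D)}\int_{\partial D}\Big|\frac1{\zeta-w}-f(\zeta)\Big|^2d\omega_w(\zeta),
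\end{equation}
where $\omega_w$ is the harmonic measure. Thus, once $w$ is sent to infinity, \eqref{equ:classical} compares the capacity of the complement of $D$, the Laplacian in $w$ of its logarithm, and a second moment of the equilibrium measure. We prove that such a comparison holds in every dimension.

Let $K\subset\C^n$ be compact and nonpluripolar. Write $w\cdot z=\sum w_jz_j$, and let
$$K^*=\{w\in\C^n: w\cdot z\neq1\text{ for all }z\in K\}$$
be the dual complement of $K$. For $w\in K^*$, the projective map
$$T_w(z)=\frac{z}{1-w\cdot z}$$
sends the hyperplane $\{w\cdot z=1\}$ to infinity, and $K_w=T_w(K)$ is a compact set in $\C^n$. Let $\delta$ be the Fekete--Leja transfinite diameter and $\B$ the closed unit ball. We put
$$c(K)=\frac{\delta(K)}{\delta(\B)},\qquad u(w)=\frac{2n}{n+1}\log c(K_w),\qquad
g=\Big(\frac{\partial^2u}{\partial w_i\partial\bar w_j}\Big).$$
We identify a Hermitian matrix $g$ with the form $g(\xi)=\sum g_{i\bar j}\xi_i\bar\xi_j$.

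For $n=1$, every domain $D\ni0$ with nonpolar complement is of the form $K^*$, with $K=\{1/\zeta:\zeta\in\mathbb P^1\setminus D\}$. Since $T_w(1/\zeta)=1/(\zeta-w)$, we then have $c(K_w)=c_\beta(w)$ and $g=\pi B$.

\begin{Theorem}\label{thm:suita}
The function $u$ is continuous and plurisubharmonic on $K^*$, the entries of $g$ are locally bounded functions, and
\begin{equation}\label{equ:main}
\det g(w)\geq c(K_w)^{2n}=e^{(n+1)u(w)}\qquad\text{for almost every }w\in K^*.
\end{equation}
\end{Theorem}

For $K=\B$ one has $u=-\log(1-|w|^2)$, and \eqref{equ:main} is an equality everywhere.

Let $\mu_K$ be the pluripotential equilibrium measure of $K$, normalized to have mass one, and let $b_K$ be its barycenter. Define the Hermitian form
$$\Sigma(K)(\xi)=n\int|\xi\cdot(z-b_K)|^2d\mu_K(z).$$
For $n\geq2$ this is the counterpart of \eqref{equ:dual}, because a holomorphic function on a connected neighborhood of a hyperplane in $\mathbb P^n$ is constant. Define also the \emph{Robin set}
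$$K^\infty=\{z\in\C^n:|p^{\rm top}(z)|\leq\|p\|_K\text{ for every polynomial }p\},$$
where $p^{\rm top}$ is the homogeneous part of $p$ of highest degree. For $n=1$ it is the closed disc of radius $c(K)$.

\begin{Theorem}\label{thm:chain}
For almost every $w\in K^*$,
\begin{equation}\label{equ:chain}
\Sigma\big((K_w)^\infty\big)\leq g(w)\leq\Sigma(K_w)
\end{equation}
as Hermitian forms. Moreover, every nonpluripolar compact set $E\subset\C^n$ satisfies
\begin{equation}\label{equ:pointwise}
\Sigma(E^\infty)\leq\Sigma(E)\qquad\text{and}\qquad c(E)^{2n}\leq\det\Sigma(E^\infty).
\end{equation}
\end{Theorem}

In particular $c(K_w)^{2n}\leq\det g(w)\leq\det\Sigma(K_w)$, which corresponds to \eqref{equ:classical}. The next theorem is the strict inequality that corresponds to Saitoh's conjecture. By an \emph{ellipsoid} we mean the image of $\B$ under an invertible complex affine map.

\begin{Theorem}\label{thm:saitoh}
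Let $K$ be the closure of a bounded open set with $C^1$ boundary. For almost every $w\in K^*$, the strict inequality
$$\det g(w)<\det\Sigma(K_w)$$
holds if and only if the polynomial hull of $K_w$ is not an ellipsoid.
\end{Theorem}

Theorem \ref{thm:suita} also extends the bound of $c_\beta$ by the Poincar\'e metric.

\begin{Corollary}\label{coro:KE}
Let $\Omega\Subset K^*$ be a smooth strictly pseudoconvex domain, and let $v$ be the Cheng--Yau solution \cite{CY} of $\det(v_{i\bar j})=e^{(n+1)v}$ on $\Omega$ with $v\to+\infty$ at $\partial\Omega$. Then $c(K_w)^{2n}\leq\det(v_{i\bar j}(w))$ for all $w\in\Omega$.
\end{Corollary}

The closest earlier results in several variables concern Green functions with interior poles. B{\l}ocki--Zwonek \cite{BZ} bounded the Bergman kernel of a pseudoconvex domain from below by the reciprocal volume of the Azukawa indicatrix; see \cite{wang} for the equality case on convex domains. That inequality is not a curvature estimate. Guan--Yuan \cite{GY1,GY2} proved weighted versions of Saitoh's conjecture and versions on products of planar domains.

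These works, like \cite{blocki,GZ,guan}, rest on $L^2$ estimates for $\bar\partial$ or on the variation of Bergman kernels. Our method is different. We express $g$ as an average of recurrence coefficients of orthogonal polynomials, and estimate this average by convexity. For $n=1$ the argument reduces Suita's inequality to the inequality of arithmetic and geometric means (Remark \ref{rem:plane}). Two ideas are borrowed: the Toda equation for Gram determinants, whose relation to planar potential theory is studied in \cite{WZ}, and the convexity of norms along one-parameter subgroups \cite{KN}.

We do not characterize equality in \eqref{equ:main} for $n\geq2$. For $n=1$ we recover both inequalities of \eqref{equ:classical}, but not their strictness.

\section{Preparations}

This section collects the known facts that we need and proves the estimates behind the three theorems. Throughout, $K\subset\C^n$ is compact and nonpluripolar.

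\subsection{Transfinite diameter and Bernstein--Markov measures}

Let $\PP_k$ be the space of polynomials of degree at most $k$, and $\HH_k$ the space of homogeneous polynomials of degree $k$. Put $N_k=\dim\PP_k$, $d_k=\dim\HH_k$ and
$$Z_m=\sum_{k=0}^{m-1}(m-k)d_k=\sum_{k=0}^{m-1}N_k=\frac{mN_m}{n+1}.$$
The Vandermonde determinant $W_k$ of the monomials of $\PP_k$ at $N_k$ points has total degree $\sum_{j\leq k}jd_j=nZ_k$. By \cite{zakharyuta} the limit
$$\delta(K)=\lim_{k\to\infty}\big(\max_{K^{N_k}}|W_k|\big)^{1/(nZ_k)}$$
exists, and it is positive because $K$ is nonpluripolar \cite{LT}. If $L$ is an invertible affine map with Jacobian $J$, then $c(LK)^{2n}=|J|^2c(K)^{2n}$ (see \cite{BC}) and $\mu_{LK}=L_*\mu_K$.

A probability measure $\mu$ on $K$ is called \emph{Bernstein--Markov} if
$$\|p\|_K\leq M_k\|p\|_{L^2(\mu)}\quad(p\in\PP_k),\qquad\text{with }\log M_k=o(k).$$
We take $M_k$ nondecreasing. The Gram determinant of the monomials of $\PP_k$ is
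$$D_k(\mu)=\frac1{N_k!}\int|W_k|^2d\mu^{\otimes N_k}.$$
Applying the Bernstein--Markov inequality in each of the $N_k$ variables gives
\begin{equation}\label{equ:gram}
\lim_{k\to\infty}\frac{\log D_k(\mu)}{2nZ_k}=\log\delta(K).
\end{equation}

We shall use the following results.

\begin{Theorem}\label{thm:known}
$(1)$ \emph{(\cite[Theorem B]{BBW})} If $\mu$ is Bernstein--Markov on $K$, and $p_1,\dots,p_{N_k}$ is an orthonormal basis of $\PP_k$ in $L^2(\mu)$, then $N_k^{-1}\sum|p_i|^2\mu\to\mu_K$ weakly.

$(2)$ \emph{(\cite{BT82,BB}; see also \cite{BC,klimek})} If compact sets $U_j$ decrease to $K$, then $\delta(U_j)\to\delta(K)$ and $\mu_{U_j}\to\mu_K$ weakly.

$(3)$ \emph{(\cite{BT87,klimek})} If $K$ is the closure of a bounded open set with $C^1$ boundary, then $K$ is regular, and $K$ and $\operatorname{supp}\mu_K$ have the same polynomial hull.
\end{Theorem}

Note that $T_v\circ T_w=T_{v+w}$. The linear map
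\begin{equation}\label{equ:unipotent}
p\longmapsto(1-w\cdot z)^k\,p\circ T_w
\end{equation}
sends $z^\alpha$ to $z^\alpha(1-w\cdot z)^{k-|\alpha|}$, so it is an automorphism of $\PP_k$ of determinant one. The next construction is standard (compare \cite{BLPW}).

\begin{Lemma}\label{lem:BM}
There is a probability measure $\mu$ on $K$ such that $\mu_w=(T_w)_*\mu$ is Bernstein--Markov on $K_w$ for every $w\in K^*$.
\end{Lemma}

\begin{proof}
Let $(w_i)$ be dense in $K^*$. For $i,k\geq1$ choose $N_k$ points of $K$ whose images under $T_{w_i}$ maximize $|W_k|$ on $K_{w_i}$. Give each of them mass $2^{-i}k^{-2}N_k^{-1}$, sum over $i,k$, and normalize. The Lagrange polynomials of a maximizing configuration are bounded by one on $K_{w_i}$. Hence $\mu_{w_i}$ is Bernstein--Markov, with $M_k$ of polynomial growth.

By \eqref{equ:unipotent}, the Bernstein--Markov property of $\mu_w$ compares the sup norm on $K$ and the $L^2(\mu)$ norm of the functions $p/(1-w\cdot z)^k$, $p\in\PP_k$. Given $\varepsilon>0$, replacing $w$ by a sufficiently close $w_i$ changes both norms by a factor at most $e^{\varepsilon k}$. This proves the lemma.
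\end{proof}

A set or a measure is \emph{circled} if it is invariant under the rotations $z\mapsto e^{i\theta}z$. A set is \emph{balanced} if it is stable under multiplication by all $\lambda$ with $|\lambda|\leq1$. If $K$ is circled, the average of the rotations of a Bernstein--Markov measure is a circled Bernstein--Markov measure.

\subsection{Orthogonal polynomials and the Levi form of $u$}

Let $\mu$ be Bernstein--Markov on $K$. Let $P_k$ be the orthogonal projection of $L^2(\mu)$ onto $\PP_k$, put $Q_k=P_k-P_{k-1}$ with $P_{-1}=0$, and let $\mathcal B_k$ be an orthonormal basis of the range of $Q_k$. The probability measures
$$\lambda_m=\frac1{Z_m}\sum_{k=0}^{m-1}(m-k)\sum_{p\in\mathcal B_k}|p|^2\mu$$
are averages, with weights $N_k/Z_m$, of the measures in Theorem \ref{thm:known}(1). Hence
\begin{equation}\label{equ:lambda}
\lambda_m\to\mu_K\quad\text{weakly}.
\end{equation}

Let $\mathsf M_\xi$ be multiplication by $\xi\cdot z$. Using the Hilbert--Schmidt norm, define
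$$a_k(\xi;\mu)=\|Q_{k+1}\mathsf M_\xi Q_k\|_{HS}^2,\qquad
S_m(\xi;\mu)=\frac n{Z_m}\sum_{k=0}^{m-1}(m-k)\,a_k(\xi;\mu).$$
These quantities do not change when $\mu$ is translated, and
\begin{equation}\label{equ:bounded}
0\leq S_m(\xi;\mu)\leq n\max_K|\xi\cdot z|^2.
\end{equation}
For an invertible linear map $L$ we have $S_m(\xi;L_*\mu)=S_m(L^{T}\xi;\mu)$.

\begin{Proposition}\label{prop:levi}
The function $u$ is continuous and plurisubharmonic, and $g$ is locally bounded. If $\mu$ is as in Lemma \ref{lem:BM} and $\xi_1,\dots,\xi_r\in\C^n$, then for almost every $w\in K^*$
\begin{equation}\label{equ:fatou}
\liminf_{m\to\infty}\sum_jS_m(\xi_j;\mu_w)\leq\sum_jg(w)(\xi_j)\leq\limsup_{m\to\infty}\sum_jS_m(\xi_j;\mu_w).
\end{equation}
\end{Proposition}

\begin{proof}
Since \eqref{equ:unipotent} has determinant one,
\begin{equation}\label{equ:toeplitz}
D_k(\mu_w)=D_k(\mu)\det\big(P_k\,|1-w\cdot z|^{-2k}\big|_{\PP_k}\big).
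\end{equation}
Take $w=t\xi$ and expand the logarithm in $t$ and $\bar t$. The coefficient of $|t|^2$ is
$$k^2\tr(P_k\mathsf M_\xi^*\mathsf M_\xi P_k)-k^2\tr(P_k\mathsf M_\xi^*P_k\mathsf M_\xi P_k)
=k^2\|(1-P_k)\mathsf M_\xi P_k\|_{HS}^2.$$
As $\mathsf M_\xi\PP_j\subset\PP_{j+1}$, we have $(1-P_k)\mathsf M_\xi P_k=Q_{k+1}\mathsf M_\xi Q_k$. The same computation applies to $\mu_w$, and $\mu_{w+t\xi}=(T_{t\xi})_*\mu_w$. Therefore
\begin{equation}\label{equ:toda}
\frac{\partial^2}{\partial t\,\partial\bar t}\Big|_{t=0}\log D_k(\mu_{w+t\xi})=k^2a_k(\xi;\mu_w).
\end{equation}

Consider the smooth functions
$$u_m(w)=\frac n{Z_m}\sum_{k=1}^{m-1}(m-k)d_k\,\frac{\log D_k(\mu_w)}{k^2d_k}.$$
Since $N_k/d_k=(n+k)/n$, \eqref{equ:gram} shows that
$$\frac{\log D_k(\mu_w)}{k^2d_k}\longrightarrow\frac2{n+1}\log\delta(K_w).$$
The convergence is locally uniform, because \eqref{equ:toeplitz} gives the equicontinuity estimate
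$$|\log D_k(\mu_w)-\log D_k(\mu_{w'})|\leq2kN_k\max_{z\in K}\bigg|\log\Big|\frac{1-w\cdot z}{1-w'\cdot z}\Big|\bigg|.$$
Thus $u_m$ converges locally uniformly to $u$ plus a constant.

By \eqref{equ:toda}, the Levi form of $u_m$ in the direction $\xi$ is nonnegative and equals $S_m(\xi;\mu_w)-nmZ_m^{-1}a_0(\xi;\mu_w)$. The last term tends to zero locally uniformly. So $u$ is plurisubharmonic, and $S_m(\xi;\mu_w)\to g(w)(\xi)$ as distributions in $w$. By \eqref{equ:bounded} these functions are locally uniformly bounded, so $g$ is locally bounded. Integrating against nonnegative test functions and using Fatou's lemma in both directions gives \eqref{equ:fatou}.
\end{proof}

\subsection{A convexity inequality}

Equip $\HH_k$ with the Hermitian form
$$h_k^\mu(q)=\|Q_kq\|^2_{L^2(\mu)}=\min_{p\in\PP_{k-1}}\|q+p\|^2_{L^2(\mu)}.$$
Then $D_m(\mu)=\prod_{k\leq m}\det h^\mu_k$ in the monomial bases. Let $A_k=A_k(\xi):\HH_k\to\HH_{k+1}$ be multiplication by $\xi\cdot z$. We have $Q_{k+1}\mathsf M_\xi Q_kq=Q_{k+1}A_kq$. Hence $a_k(\xi;\mu)$ is the squared Hilbert--Schmidt norm of $A_k$ with respect to $h^\mu_k$ and $h^\mu_{k+1}$. Only the norms depend on $\mu$; the operator $A_k$ does not.

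Let $\nu$ be a circled Bernstein--Markov measure on some circled nonpluripolar compact set. The spaces $\HH_k$ are mutually orthogonal in $L^2(\nu)$, so $h^\nu_k$ is the squared $L^2(\nu)$ norm. We take adjoints with respect to these norms. Define self-adjoint operators $X_k$ on $\HH_k$ by $h_k^\mu(q)=h^\nu_k(e^{X_k}q)$. Then
\begin{equation}\label{equ:trace}
2\sum_{k=0}^m\tr X_k=\log D_m(\mu)-\log D_m(\nu).
\end{equation}

\begin{Lemma}\label{lem:convex}
$a_k(\xi;\mu)\geq a_k(\xi;\nu)+2\tr(X_{k+1}A_kA_k^*)-2\tr(X_kA_k^*A_k)$.
\end{Lemma}

\begin{proof}
Take orthonormal eigenbases of $X_{k+1}$ and $X_k$, with eigenvalues $s_i$ and $t_j$, and let $(A_{ij})$ be the matrix of $A_k$. Then
$$a_k(\xi;\mu)=\|e^{X_{k+1}}A_ke^{-X_k}\|_{HS}^2=\sum|A_{ij}|^2e^{2s_i-2t_j}\geq\sum|A_{ij}|^2(1+2s_i-2t_j),$$
which is the assertion.
\end{proof}

\begin{Proposition}\label{prop:scalar}
If $\mu$ is Bernstein--Markov on $K$ and $\xi_1,\dots,\xi_n$ is a basis of $\C^n$, then
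$$\liminf_{m\to\infty}\sum_{j=1}^nS_m(\xi_j;\mu)\geq n+\log\big(|\det(\xi_1,\dots,\xi_n)|^2c(K)^{2n}\big).$$
\end{Proposition}

\begin{proof}
After a linear change of variables, $(\xi_j)$ is the standard basis $(e_j)$. Let $\nu$ be the normalized surface measure of $\partial\B$, which is Bernstein--Markov on $\B$. Since $|z|=1$ on the sphere, $\sum_jA_k(e_j)^*A_k(e_j)$ is the identity of $\HH_k$. The operator $\sum_jA_k(e_j)A_k(e_j)^*$ has trace $d_k$ and commutes with the irreducible action of $U(n)$ on $\HH_{k+1}$. It is therefore the scalar $d_k/d_{k+1}$.

Write $d_k^{-1}\tr X_k=k\log c(K)+y_k$, and note that $y_0=0$. Lemma \ref{lem:convex} gives
$$\sum_ja_k(e_j;\mu)\geq d_k\big(1+2\log c(K)+2y_{k+1}-2y_k\big).$$
It remains to prove that
$$I_m:=\sum_{k=0}^{m-1}(m-k)d_k(y_{k+1}-y_k)=o(m^{n+1}).$$
By \eqref{equ:gram} and \eqref{equ:trace}, the sums $Y_k=\sum_{j\leq k}d_jy_j$ are $o(k^{n+1})$. Since $d_{k-1}/d_k=k/(k+n-1)$,
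$$I_m=\sum_{k=1}^mb_kd_ky_k,\qquad b_k=n-\frac{(n-1)(m+n)}{k+n-1}.$$
Here $|b_m|\leq1$ and $0\leq b_{k+1}-b_k\leq(n-1)(m+n)k^{-2}$. Hence
$$I_m=b_mY_m-\sum_{k=1}^{m-1}(b_{k+1}-b_k)Y_k=o(m^{n+1}).\qedhere$$
\end{proof}

\subsection{The Robin set}

For $q\in\HH_k$ put $\|q\|_*=\inf\{\|q+p\|_K:p\in\PP_{k-1}\}$. These norms are submultiplicative, and
$$K^\infty=\{z:|q(z)|\leq\|q\|_*\text{ for all homogeneous }q\}.$$
This set is compact and balanced. Since $K$ is nonpluripolar, the Bernstein--Walsh inequality $|p(z)|\leq C^k(1+|z|)^k\|p\|_K$ holds on $\PP_k$. It follows that $K^\infty$ contains the ball of radius $1/C$.

The next lemma is a form of results of Bloom \cite{bloom}, Siciak \cite{siciak} and Bloom--Calvi \cite{BC}. We include a proof, since $K$ need not be regular.

\begin{Lemma}\label{lem:robin}
If a compact set $U$ contains $K^\infty$ in its interior, then there is a constant $C_U$ such that $\|q\|_*\leq C_U\|q\|_U$ for all homogeneous polynomials $q$. Moreover $\delta(K^\infty)=\delta(K)$.
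\end{Lemma}

\begin{proof}
Take $R>\max_K|z|$ and put $q_j=z_j/R$ for $j\leq n$. For each $z\notin K^\infty$ there is a nonconstant homogeneous $q$ with $\|q\|_*<1<|q(z)|$. By compactness we can add finitely many such polynomials $q_{n+1},\dots,q_s$ so that
$$\Pi=\{z:|q_j(z)|<1,\ j=1,\dots,s\}\subset U.$$
Fix $\max_j\|q_j\|_*<r<r'<1$.

The map $\Phi=(q_1,\dots,q_s)$ embeds $\Pi$ as a closed submanifold of the unit polydisc $\Delta^s$. By the Oka--Cartan extension theorem and the open mapping theorem, there is a constant $C$ with the following property. Every polynomial $q$ equals $F\circ\Phi$ on $\Pi$, for some $F=\sum c_\gamma\zeta^\gamma\in\mathcal O(\Delta^s)$ with $|F|\leq C\|q\|_U$ on $r'\Delta^s$. If $q\in\HH_k$, comparison of Taylor series at $0$ gives $q=\sum c_\gamma\Phi^\gamma$, where the sum is over those $\gamma$ with $\deg\Phi^\gamma=k$. By the Cauchy estimates,
$$\|q\|_*\leq\sum|c_\gamma|r^{|\gamma|}\leq C(1-r/r')^{-s}\|q\|_U.$$

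Now let $\mu$ be Bernstein--Markov on $K$, let $U=K^\infty+\varepsilon\B$, and let $\nu$ be a circled Bernstein--Markov measure on $U$. What we have proved gives
\begin{equation}\label{equ:compare}
h_k^\mu\leq C_U^2M_k(\nu)^2h_k^\nu.
\end{equation}
Taking determinants and using \eqref{equ:gram}, we get $\delta(K)\leq\delta(U)$. By Theorem \ref{thm:known}(2), $\delta(K)\leq\delta(K^\infty)$.

Conversely, let $\nu_0$ be a circled Bernstein--Markov measure on $K^\infty$. For $q\in\HH_k$,
$$h_k^{\nu_0}(q)\leq\|q\|_{K^\infty}^2\leq\|Q_kq\|_K^2\leq M_k(\mu)^2h^\mu_k(q).$$
Hence $\delta(K^\infty)\leq\delta(K)$.
\end{proof}

Thus the norms attached to $K$ and to $K^\infty$ are comparable only on an exponential scale. This gives no control of the individual numbers $a_k$. It does control their averages, because multiplication by $\xi\cdot z$ is hyponormal.

\begin{Proposition}\label{prop:lower}
If $\mu$ is Bernstein--Markov on $K$, then
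$$\liminf_{m\to\infty}S_m(\xi;\mu)\geq\Sigma(K^\infty)(\xi)\qquad\text{for every }\xi\in\C^n.$$
\end{Proposition}

\begin{proof}
Let $U$ and $\nu$ be as in \eqref{equ:compare}, and put $R=\max_U|\xi\cdot z|$. By \eqref{equ:compare} there are numbers $\eta_m=o(m)$ such that
$$\tilde X_k:=X_k-\eta_m\leq0\qquad(0\leq k\leq m).$$
Lemma \ref{lem:convex} remains valid with $\tilde X_k,\tilde X_{k+1}$ in place of $X_k,X_{k+1}$, since $\tr A_kA_k^*=\tr A_k^*A_k$.

Put $C_k=A_k^*A_k-A_{k-1}A_{k-1}^*$, with $A_{-1}=0$. For $q\in\HH_k$, the polynomial $A_{k-1}^*q$ is the orthogonal projection of $\overline{\xi\cdot z}\,q$ onto $\HH_{k-1}$. Therefore $\|A_{k-1}^*q\|\leq\|A_kq\|$, that is, $C_k\geq0$. Summing Lemma \ref{lem:convex} with weights $m-k$, we obtain
\begin{equation*}
\begin{split}
\sum_{k=0}^{m-1}(m-k)\big(a_k(\xi;\mu)-a_k(\xi;\nu)\big)
&\geq2\sum_{k=1}^m\tr(\tilde X_kA_{k-1}A_{k-1}^*)-2\sum_{k=0}^{m-1}(m-k)\tr(\tilde X_kC_k)\\
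&\geq2R^2\sum_{k=0}^m\tr\tilde X_k\\
&=R^2\big(\log D_m(\mu)-\log D_m(\nu)-2\eta_mN_m\big).
\end{split}
\end{equation*}
The second inequality uses $\tilde X_k\leq0$, $C_k\geq0$ and $A_{k-1}A_{k-1}^*\leq R^2$.

Since $\nu$ is circled, $S_m(\xi;\nu)=n\int|\xi\cdot z|^2d\lambda_m$, with $\lambda_m$ formed from $\nu$. By \eqref{equ:lambda} this tends to $\Sigma(U)(\xi)$, because $b_U=0$. Also $\eta_mN_m/Z_m=(n+1)\eta_m/m\to0$. So \eqref{equ:gram} yields
$$\liminf_{m\to\infty}S_m(\xi;\mu)\geq\Sigma(U)(\xi)-2n^2R^2\log\frac{\delta(U)}{\delta(K)}.$$
Let $\varepsilon\to0$. By Theorem \ref{thm:known}(2) and Lemma \ref{lem:robin}, the right side tends to $\Sigma(K^\infty)(\xi)$.
\end{proof}

\subsection{Moments of the equilibrium measure}

Put $R_K=\max_K|z-b_K|$ and
$$\kappa(K)=\sup_{|\alpha|\neq|\gamma|}\frac{\big|\int(z-b_K)^\alpha\,\overline{(z-b_K)^\gamma}\,d\mu_K\big|}{(|\alpha|+|\gamma|)\,R_K^{|\alpha|+|\gamma|-1}}.$$
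By the Stone--Weierstrass theorem, $\kappa(K)=0$ exactly when $\mu_K$ is invariant under the rotations $z\mapsto b_K+e^{i\theta}(z-b_K)$.

\begin{Proposition}\label{prop:upper}
If $\mu$ is Bernstein--Markov on $K$, then $\limsup_mS_m(\xi;\mu)\leq\Sigma(K)(\xi)$ for every $\xi$, and
\begin{equation}\label{equ:remainder}
\limsup_{m\to\infty}\sum_{j=1}^nS_m(e_j;\mu)\leq\tr\Sigma(K)-n\,\kappa(K)^2.
\end{equation}
\end{Proposition}

\begin{proof}
We may assume $b_K=0$. Write $R=R_K$. Since $a_k(\xi;\mu)\leq\|\mathsf M_\xi Q_k\|_{HS}^2$, we have $S_m(\xi;\mu)\leq n\int|\xi\cdot z|^2d\lambda_m$. The first assertion follows from \eqref{equ:lambda}.

For bounded operators on the closure of the polynomials in $L^2(\mu)$, define
$$\langle F,G\rangle_m=\frac1{Z_m}\sum_{k=0}^{m-1}(m-k)\sum_{p\in\mathcal B_k}\langle Fp,Gp\rangle,\qquad\|F\|_m^2=\langle F,F\rangle_m.$$
Then $\|F\|_m\leq\|F\|$ and $\|GF\|_m\leq\|G\|\,\|F\|_m$. Split multiplication by $z_j$ as
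$$\mathsf M_j=\mathsf A_j+\mathsf L_j,\qquad\mathsf A_j=\sum_kQ_{k+1}\mathsf M_jQ_k.$$
We have $\|\mathsf M_j\|,\|\mathsf A_j\|\leq R$. By orthogonality,
$$\varepsilon_m^2:=\sum_j\|\mathsf L_j\|_m^2=\int|z|^2d\lambda_m-\frac1n\sum_jS_m(e_j;\mu).$$
Since $\mathsf A_j$ maps the range of $Q_k$ into that of $Q_{k+1}$,
\begin{equation}\label{equ:right}
\|F\mathsf A_j\|_m^2\leq\frac{R^2}{Z_m}\sum_{k=1}^m(m-k+1)\|FQ_k\|_{HS}^2\leq R^2\Big(\|F\|_m^2+\frac{n+1}m\|F\|^2\Big).
\end{equation}
Apply \eqref{equ:right} repeatedly in the identity
$$\mathsf M_{j_1}\cdots\mathsf M_{j_r}-\mathsf A_{j_1}\cdots\mathsf A_{j_r}
=\sum_{s=1}^r\mathsf M_{j_1}\cdots\mathsf M_{j_{s-1}}\mathsf L_{j_s}\mathsf A_{j_{s+1}}\cdots\mathsf A_{j_r}.$$
For each fixed $\alpha$ this gives $\|\mathsf M^\alpha-\mathsf A^\alpha\|_m\leq|\alpha|R^{|\alpha|-1}\varepsilon_m+o(1)$.

If $|\alpha|\neq|\gamma|$, then $\langle\mathsf A^\alpha,\mathsf A^\gamma\rangle_m=0$, and consequently
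$$\Big|\int z^\alpha\bar z^\gamma d\lambda_m\Big|=|\langle\mathsf M^\alpha,\mathsf M^\gamma\rangle_m|\leq(|\alpha|+|\gamma|)R^{|\alpha|+|\gamma|-1}\varepsilon_m+o(1).$$
By \eqref{equ:lambda}, $\liminf\varepsilon_m\geq\kappa(K)$, and \eqref{equ:remainder} follows.
\end{proof}

\subsection{Sets with many projective circle actions}

We say that a set is \emph{balanced about a point} if one of its translates is balanced.

\begin{Lemma}\label{lem:rigid}
Let $E\subset\C^n$ be a compact set of positive Lebesgue measure which is balanced about a point. Suppose that the vectors $w\in E^*$ for which $T_w(E)$ is balanced about a point span $\C^n$ over $\C$. Then $E$ differs from an ellipsoid by a set of measure zero.
\end{Lemma}

\begin{proof}
Let $z_0$ be the center of $E$. Then $T_w(E)$ is an affine image of $T_{w'}(E-z_0)$, where $w'=w/(1-w\cdot z_0)$. So we may assume $z_0=0$.

The projective transformations preserving $E$ form a closed subgroup of $PGL_{n+1}(\C)$. Its Lie algebra $\mathfrak g$ is a real vector space of vector fields $z\mapsto a+Lz-(b\cdot z)z$. Conjugation by a rotation replaces $(a,L,b)$ by $(e^{-i\theta}a,L,e^{i\theta}b)$. Subtracting the conjugates for $\theta$ and $\theta+\pi$, we see that the real vector space
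$$\mathfrak p=\{(a,b):\ a-(b\cdot z)z\in\mathfrak g\}$$
contains $(\bar\lambda a,\lambda b)$ whenever $(a,L,b)\in\mathfrak g$ and $\lambda\in\C$.

Suppose that $T_w(E)$ is balanced about $p$. The pullback of the field $y\mapsto i(y-p)$ under $T_w$ lies in $\mathfrak g$, and a direct computation shows that it has $b=i(1+w\cdot p)w$. Since $p\in T_w(E)$, we have $1+w\cdot p\neq0$. By the hypothesis, the projection $(a,b)\mapsto b$ therefore maps $\mathfrak p$ onto $\C^n$. In particular $\dim_{\mathbb R}\mathfrak p\geq2n$.

Let $\chi$ be the indicator function of $E$. As a distribution it is annihilated by every field of $\mathfrak g$, including $z\mapsto iz$. Hence, for $(a,b)\in\mathfrak p$,
$$\partial_a\chi=\re(b\cdot z)\,\mathcal R\chi,$$
where $\partial_a$ is the real directional derivative and $\mathcal R$ is the real Euler field. For $\chi_s(z)=\chi(z/\sqrt s)$ this reads $\partial_a\chi_s=-2\re(b\cdot z)\,\partial_s\chi_s$. Put
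$$f=\int_0^\infty\chi_s\,e^{-s}ds=e^{-\rho^2},$$
where $\rho$ is the Minkowski functional of $E$. Then $0<\int f<\infty$, and integration by parts in $s$ gives
\begin{equation}\label{equ:gauss}
\partial_af=-2\re(b\cdot z)\,f\qquad\text{for }(a,b)\in\mathfrak p.
\end{equation}
If $a=0$, this forces $b=0$. So the projection $(a,b)\mapsto a$ is injective on $\mathfrak p$, and by the dimension bound it is onto $\C^n$.

Now \eqref{equ:gauss} says that $\nabla f=-2f\,\Lambda z$ for a real linear map $\Lambda$. Thus $f$ agrees almost everywhere with a smooth function. Integrating along rays, we find $f=Ce^{-q}$ almost everywhere, where $q$ is a real quadratic form. The identity $f(2z)=f(z)^4$ gives $C=1$. The form $q$ is positive definite because $f$ is integrable, and Hermitian because $f$ is rotation invariant. Since $E=\{f\geq e^{-1}\}$, the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:suita}, \ref{thm:chain} and \ref{thm:saitoh}}

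Fix $\mu$ as in Lemma \ref{lem:BM}. We remove a null set from $K^*$ so that \eqref{equ:fatou} holds at every remaining $w$ for all finite families of vectors in $(\mathbb Q+i\mathbb Q)^n$. The inequalities for $g(w)$ obtained below then extend to all vectors by continuity. The first two steps prove the inequalities, and the third treats equality.

\textbf{Step 1.}
The regularity assertions of Theorem \ref{thm:suita} are contained in Proposition \ref{prop:levi}. Apply Proposition \ref{prop:scalar} to $K_w$ and $\mu_w$. By \eqref{equ:fatou}, every basis of $\C^n$ satisfies
\begin{equation}\label{equ:basis}
\sum_{j=1}^ng(w)(\xi_j)\geq n+\log\big(|\det(\xi_1,\dots,\xi_n)|^2c(K_w)^{2n}\big).
\end{equation}
The form $g(w)$ is positive definite, since otherwise a large null vector $\xi_1$ would violate \eqref{equ:basis}. Take a basis which is orthonormal for $g(w)$. The left side of \eqref{equ:basis} is then $n$, and $|\det(\xi_1,\dots,\xi_n)|^2=1/\det g(w)$. Hence $\det g(w)\geq c(K_w)^{2n}$, and Theorem \ref{thm:suita} is proved.

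\textbf{Step 2.}
Propositions \ref{prop:lower} and \ref{prop:upper} give
$$\Sigma\big((K_w)^\infty\big)(\xi)\leq\liminf_{m\to\infty}S_m(\xi;\mu_w)\leq\limsup_{m\to\infty}S_m(\xi;\mu_w)\leq\Sigma(K_w)(\xi).$$
Together with \eqref{equ:fatou}, this proves \eqref{equ:chain}. The same two propositions, applied to any Bernstein--Markov measure on $E$, show that $\Sigma(E^\infty)\leq\Sigma(E)$.

Next apply Propositions \ref{prop:scalar} and \ref{prop:upper} to the set $E^\infty$. They give \eqref{equ:basis} with $\Sigma(E^\infty)$ and $c(E^\infty)$ in place of $g(w)$ and $c(K_w)$. As in Step 1, $\det\Sigma(E^\infty)\geq c(E^\infty)^{2n}$. By Lemma \ref{lem:robin}, $c(E^\infty)=c(E)$. This proves \eqref{equ:pointwise} and Theorem \ref{thm:chain}.

\textbf{Step 3.}
Let $K$ be as in Theorem \ref{thm:saitoh}, and denote the polynomial hull of $K_w$ by $E_w$. Each $K_w$ is again the closure of a bounded open set with $C^1$ boundary.

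If $E_w$ is an ellipsoid, then $(K_w)^\infty$ is the translate of $E_w$ centered at $0$. The two ends of \eqref{equ:chain} then coincide, so $g(w)=\Sigma(K_w)$.

Conversely, suppose that $\det g(w)=\det\Sigma(K_w)$. Since $0<g(w)\leq\Sigma(K_w)$, the two forms are equal. By \eqref{equ:fatou} and \eqref{equ:remainder},
$$\tr g(w)\leq\tr\Sigma(K_w)-n\,\kappa(K_w)^2,$$
so $\kappa(K_w)=0$. Thus $\operatorname{supp}\mu_{K_w}$ is invariant under the rotations about $b_{K_w}$. By Theorem \ref{thm:known}(3) and the maximum principle, $E_w$ is balanced about that point. It remains to show that
$$\mathcal N=\{w\in K^*:E_w\text{ is balanced about a point and is not an ellipsoid}\}$$
has measure zero.

Let $w_0\in\mathcal N$. For small $v$, the maps $T_v$ and $T_{-v}$ are uniform limits of polynomial maps on a fixed large ball, so $E_{w_0+v}=T_v(E_{w_0})$. Suppose that the small vectors $v$ with $w_0+v\in\mathcal N$ span $\C^n$. By Lemma \ref{lem:rigid}, $E_{w_0}$ differs from an ellipsoid $\mathcal E$ by a null set. Since $E_{w_0}$ is closed, it contains $\mathcal E$. Since $K_{w_0}$ is the closure of its interior, it lies in $\mathcal E$, and so does its hull. Hence $E_{w_0}=\mathcal E$, a contradiction.

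Therefore, near each of its points, $\mathcal N$ is contained in a proper affine subspace. So $\mathcal N$ has measure zero, and Theorem \ref{thm:saitoh} is proved.\qed

\begin{proof}[Proof of Corollary \ref{coro:KE}]
The open set $G=\{v<u\}$ is relatively compact in $\Omega$. Since $g$ is locally bounded, mollification shows that the Monge--Amp\`ere measure of $u$ has density $\det g$, up to the usual normalizing constant. Theorem \ref{thm:suita} and the comparison principle \cite{BT82} give
$$\int_Ge^{(n+1)u}\leq\int_G\det g\leq\int_G\det(v_{i\bar j})=\int_Ge^{(n+1)v}.$$
Hence $G$ is empty.
\end{proof}

\begin{Remark}\label{rem:plane}
Let $n=1$, and let $p_k$ be the orthonormal polynomials of $\mu_w$. Then $a_k=|\langle zp_k,p_{k+1}\rangle|^2$. By Proposition \ref{prop:levi}, the weighted arithmetic means $S_m$ of the $a_k$ converge weakly to $\pi B(w)$. Their geometric means with the same weights equal $D_m(\mu_w)^{1/Z_m}$, which tends to $c_\beta(w)^2$. This gives the left inequality of \eqref{equ:classical}.

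For the right inequality, let $D\ni0$ be bounded with analytic boundary. Take $K=\{1/\zeta:\zeta\in\partial D\}$, which does not change $u$ on $D$, and replace $\mu$ by its average with normalized arc length. Fix $w\in D$, and let $a$ lie in a bounded component of $\C\setminus K_w$. By Cauchy's formula the numbers $p_k(a)$ are bounded. So by Bessel's inequality the numbers
$$\langle(z-a)^{-1}p_k,p_{k+1}\rangle=p_k(a)\,\langle(z-a)^{-1},p_{k+1}\rangle$$
tend to zero. If $f$ is a linear combination of $1$ and such functions $(z-a)^{-1}$, it follows that $a_k\leq\|(z-f)p_k\|^2+o(1)$. Hence
$$\limsup_{m\to\infty}S_m\leq\int|z-f|^2d\mu_{K_w}.$$
Substitute $z=1/(\zeta-w)$. By Runge's theorem and \eqref{equ:dual}, the infimum of the right side over $f$ is $\hat R(w)$. Thus $\pi B\leq\hat R$ almost everywhere. The inequality then holds everywhere, since $B$ is continuous and $\hat R$ is upper semicontinuous by \eqref{equ:dual}.
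\end{Remark}

\begin{thebibliography}{99}

\bibitem{BT82} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.

\bibitem{BT87} E. Bedford and B. A. Taylor, Fine topology, \v Silov boundary, and $(dd^c)^n$, J. Funct. Anal. 72 (1987), 225--251.

\bibitem{BB} R. Berman and S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium, Invent. Math. 181 (2010), 337--394.

\bibitem{BBW} R. Berman, S. Boucksom and D. Witt Nystr\"om, Fekete points and convergence towards equilibrium measures on complex manifolds, Acta Math. 207 (2011), 1--27.

\bibitem{blocki} Z. B{\l}ocki, Suita conjecture and the Ohsawa--Takegoshi extension theorem, Invent. Math. 193 (2013), 149--158.

\bibitem{BZ} Z. B{\l}ocki and W. Zwonek, Estimates for the Bergman kernel and the multidimensional Suita conjecture, New York J. Math. 21 (2015), 151--161.

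\bibitem{bloom} T. Bloom, Some applications of the Robin function to multivariable approximation theory, J. Approx. Theory 92 (1998), 1--21.

\bibitem{BC} T. Bloom and J.-P. Calvi, On the multivariate transfinite diameter, Ann. Polon. Math. 72 (1999), 285--305.

\bibitem{BLPW} T. Bloom, N. Levenberg, F. Piazzon and F. Wielonsky, Bernstein--Markov: a survey, Dolomites Res. Notes Approx. 8 (2015), 75--91.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, On the existence of a complete K\"ahler metric on noncompact complex manifolds and the regularity of Fefferman's equation, Comm. Pure Appl. Math. 33 (1980), 507--544.

\bibitem{guan} Q. Guan, A proof of Saitoh's conjecture for conjugate Hardy $H^2$ kernels, J. Math. Soc. Japan 71 (2019), 1173--1179; arXiv:1712.04207.

\bibitem{GY1} Q. Guan and Z. Yuan, A weighted version of Saitoh's conjecture, arXiv:2207.10976.

\bibitem{GY2} Q. Guan and Z. Yuan, Hardy space, kernel function and Saitoh's conjecture on products of planar domains, arXiv:2210.14579.

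\bibitem{GZ} Q. Guan and X. Zhou, A solution of an $L^2$ extension problem with an optimal estimate and applications, Ann. of Math. 181 (2015), 1139--1208.

\bibitem{KN} G. Kempf and L. Ness, The length of vectors in representation spaces, Lecture Notes in Math. 732, Springer, 1979, 233--243.

\bibitem{klimek} M. Klimek, Pluripotential theory, Oxford University Press, 1991.

\bibitem{LT} N. Levenberg and B. A. Taylor, Comparison of capacities in $\C^n$, Lecture Notes in Math. 1094, Springer, 1984, 162--172.

\bibitem{rudin} W. Rudin, Analytic functions of class $H_p$, Trans. Amer. Math. Soc. 78 (1955), 46--66.

\bibitem{saitoh} S. Saitoh, Theory of reproducing kernels and its applications, Pitman Research Notes in Mathematics 189, Longman, 1988.

\bibitem{siciak} J. Siciak, A remark on Tchebysheff polynomials in $\C^N$, Univ. Iagel. Acta Math. 35 (1997), 37--45.

\bibitem{suita} N. Suita, Capacities and kernels on Riemann surfaces, Arch. Rational Mech. Anal. 46 (1972), 212--217.

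\bibitem{wang} Z.-G. Wang, Equality in the multidimensional Suita inequality on convex domains, arXiv:2611.39490.

\bibitem{WZ} P. B. Wiegmann and A. Zabrodin, Conformal maps and integrable hierarchies, Comm. Math. Phys. 213 (2000), 523--538.

\bibitem{zakharyuta} V. P. Zakharyuta, Transfinite diameter, Chebyshev constants, and capacity for compacta in $\C^n$, Math. USSR-Sb. 25 (1975), 350--364.

\end{thebibliography}

\end{document}
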